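\documentclass[aip,reprint,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\FF}{\boldsymbol{\mathfrak{F}}}

\begin{document}

\title{The Exact Floor of the Caliber for Nonequilibrium Network Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In equilibrium physics, convex potentials make susceptibilities positive. \textit{Caliber Force Theory} (CFT) carries this over to network flows, with the Caliber as the potential. Here, we find exactly how convex the Caliber must be. Take any finite Markov network with node populations $\pi_i$ and entropy production rate $\sigma$, and any flux that is counted in whole cycles and has mean $J>0$. Its force susceptibility $V$, which is also its variance rate, obeys $V/J\ge\sum_i\pi_i(\pi_i^2+\kappa^2)^{1/2}$, where $\sum_i\arsinh(\pi_i/\kappa)=\sigma/2J$. Every allowed value of $V$ occurs. Further: (i) We give the exact floor for force steps of any size, and for coordinates in which populations are held fixed; (ii) We identify all optimal networks, which are rings whose traffic is generally unequal; and (iii) We show that the floor can exceed the thermodynamic uncertainty relation, and its refinement by the number of states, by an unbounded factor.
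\end{abstract}

\maketitle

\subsection*{Convexity of the Caliber: From a Sign to a Size}

Equilibrium thermodynamics draws two kinds of conclusions from its potentials. Equal cross-derivatives give the Maxwell relations, and convexity gives positive heat capacities and compressibilities.\cite{callen} Yang and Dill's Caliber Force Theory (CFT) supplies both for the steady states of Markov networks.\cite{yd1} Building on large deviation theory,\cite{maes,chetrite} it pairs node populations, edge traffics and cycle fluxes with forces $\FF$ through one convex potential, the Caliber $\mathfrak c(\FF)$. For a counting variable $X$ with mean rate $x$ and conjugate force $\mathfrak F$, observed for a time $L$, its central response law is
\begin{equation}\label{eq:cft}
\frac{\partial x}{\partial\mathfrak F}=\frac{\partial^2\mathfrak c}{\partial\mathfrak F^2}=\lim_{L\to\infty}\frac{\mathrm{Var}[X]}{L}>0 .
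\end{equation}
This fixes the sign of the susceptibility. Its size can be computed when all the rates are known,\cite{yd2,aslyamov} and Yang and Dill minimized it at given populations, flux and cycle force for a two-state motor.\cite{yd1}\\

We solve that minimization here for any number of states and over all ways of connecting them. We also solve it for the Caliber itself, beyond its second derivative. The key step is to cut the network along the level sets of an eigenvector. This reduces any topology to a one-dimensional sawtooth with one tooth for each node.

\subsection*{Populations and Dissipation Set an Exact Floor}

We consider connected networks with $N\ge2$ nodes and finitely many edges. Parallel edges are allowed. Each edge joins two distinct nodes and has a positive rate in both directions. A transition $\alpha:i\to j$ has rate $k_\alpha$ and steady flux $p_\alpha=\pi_ik_\alpha$. An edge $e$ with one-way fluxes $p_e^\pm$ has net flux $J_e=p_e^+-p_e^-$ and traffic $\tau_e=p_e^++p_e^-$.\\

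The output $X$ advances by an \textit{integer} $d_\alpha$ at transition $\alpha$, and by $-d_\alpha$ at its reverse. It may count motor steps, product molecules or transferred charges. Up to a bounded term, such outputs are exactly the combinations $\sum_c\nu_cX_{\text{cycle},c}$ of CFT's cycle counts with integer $\nu_c$. We assume $J=\sum_\alpha p_\alpha d_\alpha>0$. Moving the cycle forces by $z\bm\nu$, at fixed node and edge forces, changes the Caliber by
\begin{equation}
g(z)=\mathfrak c(\FF+z\bm\nu)-\mathfrak c(\FF).
\end{equation}
This is the scaled cumulant generating function of $X$. It is the largest eigenvalue of the rate matrix with each off-diagonal $k_\alpha$ replaced by $k_\alpha e^{zd_\alpha}$.\cite{yd1,chetrite} Thus $g'(0)=J$, and $V=g''(0)$ is the susceptibility in Eq.~\eqref{eq:cft}. We measure the drive by
\begin{equation}
\gamma=\frac{\sigma}{2J},\qquad \sigma=\sum_eJ_e\ln\frac{p_e^+}{p_e^-}=2\sum_c\mathfrak F_{\text{cycle},c}\,J_{\text{cycle},c},
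\end{equation}
where $\sigma$ is the entropy production rate in units of $k_{\rm B}$. For a ring that gives one count per turn, $\gamma$ is the cycle force.\\

The first result is the \textbf{Susceptibility Floor}. Every network satisfies (Methods A and B)
\begin{equation}\label{eq:floor}
\frac VJ\ \ge\ \Phi(\pi,\gamma)\equiv\min\Big\{\sum_{i}\pi_i^2\coth\theta_i\ :\ \theta_i>0,\ \sum_i\theta_i=\gamma\Big\}.
\end{equation}
The minimizer is unique and gives
\begin{equation}\label{eq:kappa}
\sinh\theta_i=\frac{\pi_i}{\kappa},\qquad \Phi=\sum_i\pi_i\sqrt{\pi_i^2+\kappa^2},
\end{equation}
with $\kappa>0$ fixed by $\sum_i\theta_i=\gamma$. There is no other constraint among these quantities. For any positive populations and any $J,\sigma>0$, every $V\ge J\Phi$ is realized by some network and output (Method C).\\

As $\gamma\to\infty$, the floor falls only to $\sum_i\pi_i^2$, so no amount of dissipation removes this part of the noise. This residual bound holds for all integer jump counts with positive mean, antisymmetric or not. In particular, it gives the sharp form of Eq.~\eqref{eq:cft} for edge forces when dissipation is unrestricted:
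\begin{equation}\label{eq:traffic}
\frac{\partial\tau_e}{\partial\mathfrak F_{\text{edge},e}}\ \ge\ \tau_e\sum_i\pi_i^2 .
\end{equation}

The second result is the \textbf{Caliber Floor}, which covers a force step $z\neq0$ of any size and either sign. Define
\begin{subequations}\label{eq:Gamma}
\begin{align}
\vartheta(y;q)&=\frac12\ln\frac{q-1+e^{-y}}{q+1-e^{y}}\qquad\text{for } e^y<1+q,\\
\Gamma(z,\lambda)&=\min\Big\{\sum_i\vartheta\big(y_i;\pi_i\lambda/J\big)\ :\ \sum_iy_i=z\Big\},
\end{align}
\end{subequations}
with $\Gamma=\infty$ when no choice of the $y_i$ is admissible. This is a convex problem with one constraint. Every network satisfies (Method D)
\begin{equation}\label{eq:finite}
\gamma\ge\Gamma\big(z,g(z)\big),\qquad\text{or equivalently}\qquad g(z)\ge g_*(z),
\end{equation}
where $g_*(z)$ is the unique root $\lambda$ of $\Gamma(z,\lambda)=\gamma$, and $g_*(0)=0$. For each $z$, a ring with the given $(\pi,J,\sigma)$ attains equality. So $g_*$ is the exact lower envelope of $g$ over all these networks. Since suprema commute, its Legendre transform $\sup_z[zj-g_*(z)]$ is the exact upper envelope of their large deviation rate functions at flux $j$.\\

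The third result is the \textbf{Mixed Floor}, which lets the node forces move too. Let $V(v)$ be the variance rate of $X+\sum_iv_iX_{\text{node},i}$, where $X_{\text{node},i}$ is the time spent at node $i$ and the $v_i$ are any real numbers. This quadratic in $v$ contains the Maxwell-Onsager cross coefficients between $J$ and the populations. Define the weights
\begin{equation}\label{eq:rho}
\rho_i=\pi_i\Big(1+\frac{\bar v-v_i}{J}\Big),\qquad \bar v=\sum_i\pi_iv_i .
\end{equation}
They sum to one but may be negative. Over all networks with the given $(\pi,J,\sigma)$,
\begin{equation}\label{eq:mixed}
\inf\frac{V(v)}{J}=\min_{\text{partitions}}\Phi(Q,\gamma).
\end{equation}
The minimum is over partitions of the nodes into blocks $b$ whose weights $Q_b=\sum_{i\in b}\rho_i$ are all positive. It equals $\Phi(\rho,\gamma)$ when every $\rho_i>0$ (Method E).\\

In CFT's mixed coordinates, holding the populations of a set $S$ fixed replaces $V$ by a Schur complement of the covariance matrix.\cite{yd1} That complement is the minimum of $V(v)$ over $v$ supported on $S$. Minimizing Eq.~\eqref{eq:mixed} over the same $v$ therefore gives the exact floor in each such coordinate.

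\subsection*{Applications of the Floor}

We apply these results to designing a precise motor, to routing flow through parallel paths, and to inferring dissipation when most states are hidden.\\

\textbf{The Most Precise Molecular Machine:}
A motor's function may dictate its populations, for example the fraction of time that it stays bound to its track. Its fuel and load set $\gamma$. The least noisy design at speed $J$ is then a ring, with the states in any order and with traffics
\begin{equation}\label{eq:rule}
\tau_{i,i+1}=J\coth\frac{\theta_i+\theta_{i+1}}{2},\qquad \sinh\theta_i=\frac{\pi_i}{\kappa}.
\end{equation}
The one-way fluxes are $(\tau_{i,i+1}\pm J)/2$, and dividing by the populations gives the rates. The steps into and out of a heavily populated state should be the most irreversible. For example, $\pi=(5,2,2)/9$ and $\gamma=\ln16$ give $\theta=(\ln4,\ln2,\ln2)$. The optimal traffics are $(\tau_{12},\tau_{23},\tau_{31})=(9/7,\,5/3,\,9/7)\,J$, and $V/J=125/243$.\\

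Yang and Dill showed that equal traffic maximizes speed at fixed total traffic on any ring, and that it also minimizes noise in their two-state model.\cite{yd1,yd3} Eq.~\eqref{eq:rule} shows when the two goals agree. The optimal traffics are equal exactly when $\pi_{i+2}=\pi_i$ for all $i$, which is automatic only for $N=2$. Otherwise equal traffic is noisier than the optimum, and the factor lost can be arbitrarily large (Method F).\\

\textbf{Parallel Paths and the Third Kirchhoff's Law:}
Could a branched network match the ring? Equality holds in Eq.~\eqref{eq:floor} if and only if the network is a ring through all the nodes, gives one count per turn, obeys Eq.~\eqref{eq:rule}, and has the same ratio $p_e^+/p_e^-$ on all parallel channels of any one step (Method C). The last condition says that $J_e/J_{e'}=\tau_e/\tau_{e'}$ for parallel channels $e$ and $e'$. This is the relation that Yang and Dill call a third Kirchhoff's law.\cite{yd1} They obtained it by assuming equal drives on the channels. Here it is forced by optimality. Any shortcut, dead end or futile cycle puts a network strictly above the floor.\\

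\textbf{Inferring Dissipation from a Few Populations:}
Suppose that an experiment resolves the populations of a set $S$ of individual Markov states. The remaining population $\pi_H>0$ lies in an unknown number of hidden states. Then (Method F)
\begin{equation}\label{eq:hidden}
\frac VJ\ge\min\Big\{\frac{\pi_H^2}{\theta_0}+\sum_{i\in S}\pi_i^2\coth\theta_i\ :\ \theta_0,\theta_i>0,\ \theta_0+\sum_{i\in S}\theta_i=\gamma\Big\},
\end{equation}
and no larger bound follows from these data. Using $\theta_0\le\gamma$ and $\coth\theta_i>1$ gives the simpler estimate
\begin{equation}\label{eq:simple}
\frac{\sigma}{J}\ \ge\ \frac{2\pi_H^2}{V/J-\sum_{i\in S}\pi_i^2}.
\end{equation}
Consider an enzyme with $V/J=0.26$. The uncertainty relation certifies about $7.7\,k_{\rm B}$ of entropy per product. If one state is known to be occupied half of the time, Eq.~\eqref{eq:simple} certifies $50\,k_{\rm B}$.

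\subsection*{A Comparison with Earlier Nonequilibrium Relations}

The floors extend three lines of work: CFT, thermodynamic uncertainty relations, and statistical kinetics.\\

First, \textbf{the floors make CFT's response laws quantitative}. Recent fluctuation-response identities express $V$ and its gradients exactly for a specified network.\cite{yd2,aslyamov} They guide local improvements of a design. Eqs.~\eqref{eq:floor}, \eqref{eq:finite} and \eqref{eq:mixed} give the global optimum over all rates and all topologies.\\

Second, \textbf{the floors sharpen the thermodynamic uncertainty relation and its finite-state refinement}. We have (Method F)
\begin{equation}\label{eq:chain}
\Phi(\pi,\gamma)\ \ge\ \frac1N\coth\frac{\gamma}{N}\ >\ \frac1\gamma ,
\end{equation}
with equality only for uniform $\pi$. The last term is the uncertainty relation.\cite{bs1,gingrich} The middle term is the bound of Barato and Seifert for an $N$-state cycle,\cite{bs1,bs2} proved with Pietzonka.\cite{pbs} Both vanish as $N$ and $\gamma$ grow, whereas $\Phi>1/4$ whenever one state holds half of the population. For uniform $\pi$, Eq.~\eqref{eq:finite} likewise reduces to the hyperbolic cosine bound for a ring,\cite{pbs}
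\begin{equation}
g_*(z)=NJ\,\frac{\cosh[(z+\gamma)/N]-\cosh(\gamma/N)}{\sinh(\gamma/N)} .
\end{equation}
The earlier proofs use trial fluctuations that keep the populations frozen.\cite{gingrich,pbs} They therefore bound the susceptibility at fixed $\pi$. The floor of that susceptibility is the middle term of Eq.~\eqref{eq:chain} for \textit{every} $\pi$ (Method F), so such trials cannot reach Eq.~\eqref{eq:floor}.\\

Other refinements use further data: the lengths and affinities of cycles,\cite{pbs} escape rates,\cite{prech} or correlations with other observables.\cite{dechant,buschmann} They can be stronger for a particular network when those data are available.\\

Finally, \textbf{the floors connect statistical kinetics to dissipation}. For a sequence of irreversible steps, the randomness parameter $V/J$ is known to equal $\sum_i\pi_i^2$.\cite{schnitzer} Aldous and Shepp proved that an absorption time on $N$ transient states has squared coefficient of variation at least $1/N$.\cite{aldous} Eq.~\eqref{eq:floor} shows that the sequential value bounds every network, and gives the exact cost of approaching it. Our proof borrows their idea of arranging the states along a martingale coordinate. Related coordinates and cut profiles appear in Krivov's work on reaction coordinates,\cite{krivov} and our function $K$ below is a mean local time of the kind found in the Tanaka-Meyer formula. The ingredient added here is that $K$ also bounds the entropy production, through Eq.~\eqref{eq:K3}.

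\subsection*{Outlook}

Populations, flux and dissipation determine exactly how convex the Caliber must be, and the answer is a sum over nodes. The results concern long-time statistics of finite Markov networks, for one integer-valued output at a time. A prescribed topology with no ring through all of its nodes cannot attain Eq.~\eqref{eq:floor}, and we have not determined its own floor. Also left open are finite steps in the node and edge forces, and the correction to Eq.~\eqref{eq:traffic} at finite dissipation, for which a bound that does not use populations is known.\cite{coghi}

\clearpage
\section*{Methods}

We use the Perron-Frobenius theorem throughout. The largest eigenvalue of an irreducible tilted matrix is simple, depends analytically on the tilt, and is the only eigenvalue with a positive eigenvector.

\subsection*{A. Cutting the Network at a Level}

We first unroll the network. Its \textit{sites} are pairs $(i,n)$, where $n\in\mathbb Z$ is the count. A transition $\alpha:i\to j$ has one copy $(i,n)\to(j,n+d_\alpha)$ for each $n$, and each copy carries the flux $p_\alpha$. We give the sites heights of one of two kinds:
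\begin{equation}
f(i,n)=h_i+n\qquad\text{or}\qquad f(i,n)=r_ie^{zn}\quad(r_i>0,\ z\ne0).
\end{equation}
A \textit{period} is an interval $[s_0,s_0+1)$ in the first case, and $[s_0,e^{|z|}s_0)$ with $s_0>0$ in the second. It contains one site of each node. Set $\epsilon=1$ in the first case and $\epsilon=\operatorname{sgn}z$ in the second.\\

Take a level $s$ that is not the height of a site, with $s>0$ in the second case. Define
\begin{equation}
K(s)=\sum_{\text{copies crossing }s}p_\alpha\,|f_{\rm end}-s| ,
\end{equation}
where $f_{\rm end}$ is the height at which the copy lands. So $K$ is the flux-weighted overshoot past $s$. Shifting $n$ gives $K(s+1)=K(s)$ in the first case and $K(e^zs)=e^zK(s)$ in the second.\\

\textbf{Slope:}
Between site heights,
\begin{equation}\label{eq:K1}
K'(s)=-\epsilon J .
\end{equation}
To see this, let $\epsilon=1$ and let $n_i$ be the least $n$ with $f(i,n)>s$. Copy $n$ of $\alpha$ crosses upward when $n_j-d_\alpha\le n<n_i$, and downward when $n_i\le n<n_j-d_\alpha$. Finitely many copies cross, and their signed number is $d_\alpha+n_i-n_j$. The net upward flux is $\sum_\alpha p_\alpha(d_\alpha+n_i-n_j)=J$, because inflow equals outflow at each node. Each upward copy adds $-p_\alpha$ to $K'$, and each downward copy adds $+p_\alpha$. For $\epsilon=-1$, reverse the signs of $n$, $d$ and $z$.\\

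\textbf{Jumps:}
As $s$ rises through a site height, the upward copies that start there enter the sum, and the downward copies that start there leave it. Copies that land there contribute zero in the limit. So site $(i,n)$ makes $K$ jump by
\begin{equation}\label{eq:K2}
\sum_{\alpha:\,i\to j}p_\alpha\big[f(j,n+d_\alpha)-f(i,n)\big],
\end{equation}
where the sum runs over the transitions out of $i$. Jumps of sites with the same height add.\\

\textbf{Dissipation:}
Consider a copy of edge $e$ that spans heights $f_0<f_1$, and orient it upward. Its two transitions contribute
\begin{equation}
K_e(s)=p_e^+(f_1-s)+p_e^-(s-f_0).
\end{equation}
This is positive on all of $[f_0,f_1]$. Since $J\ne0$, every level is crossed, so $K$ and its one-sided limits are positive. Because $K_e'=-J_e$,
\begin{equation}
\int_{f_0}^{f_1}\frac{J_e^2}{K_e}\,ds=J_e\ln\frac{K_e(f_0)}{K_e(f_1)}=J_e\ln\frac{p_e^+}{p_e^-}.
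\end{equation}
The form $ds/K_e$ is unchanged by a shift of $n$. Integrating all copies of $e$ over one period is therefore the same as integrating one copy over its whole span. At each level, the Cauchy-Schwarz inequality over the crossing copies gives
\begin{equation}\label{eq:CS}
J^2=\Big(\sum J_e\Big)^2\le K\sum\frac{J_e^2}{K_e}.
\end{equation}
Edges with zero span contribute nonnegative terms to $\sigma$. Hence
\begin{equation}\label{eq:K3}
\int_{\rm period}\frac{J}{K(s)}\,ds\ \le\ \frac{\sigma}{J}=2\gamma .
\end{equation}

\subsection*{B. Deriving the Susceptibility Floor}

We first recall the standard formula for the variance, including node terms for later use. Tilt by $z(X+\sum_iv_iX_{\text{node},i})$. The largest eigenvalue $\lambda$ and its right eigenvector $r$ satisfy
\begin{equation}\label{eq:eig}
\sum_{\alpha:\,i\to j}p_\alpha\Big(e^{zd_\alpha}\frac{r_j}{r_i}-1\Big)=\pi_i(\lambda-zv_i)\qquad\text{for each }i.
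\end{equation}
Write $\ln r_i=zh_i+O(z^2)$ and $\delta_\alpha=d_\alpha+h_j-h_i$. Sum over $i$, expand the exponential, and use $\sum_\alpha p_\alpha\ln(r_j/r_i)=0$. This gives $\lambda=z(J+\bar v)+\tfrac12z^2\sum_\alpha p_\alpha\delta_\alpha^2+O(z^3)$. Together with the first order of Eq.~\eqref{eq:eig}, we get
\begin{equation}\label{eq:poisson}
\sum_{\alpha:\,i\to j}p_\alpha\delta_\alpha=J\rho_i,\qquad V(v)=\sum_\alpha p_\alpha\delta_\alpha^2 .
\end{equation}
The first equation fixes $h$ up to a constant.\\

Now use the heights $h_i+n$ and put $m=K/J$. By Eqs.~\eqref{eq:K1}, \eqref{eq:K2} and \eqref{eq:poisson}, $m$ is a positive periodic sawtooth. It has slope $-1$ and jumps by $\rho_i$ at node $i$. Each transition contributes $p_\alpha\delta_\alpha^2/2$ to the integral of $K$ over a period. With Eq.~\eqref{eq:K3},
\begin{equation}\label{eq:two}
\frac{V(v)}{J}=\int_{\rm period}2m\,ds,\qquad \int_{\rm period}\frac{ds}{m}\le2\gamma .
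\end{equation}

Set $v=0$, so that $\rho=\pi$. Let node $i$ raise $m$ from $m_i^-$ to $m_i^+=m_i^-+\pi_i$. If nodes share a height, take their jumps one after another. For smooth $\varphi$, the changes of $\varphi(m)$ over a period sum to zero, so
\begin{equation}
\int_{\rm period}\varphi'(m)\,ds=\sum_i\big[\varphi(m_i^+)-\varphi(m_i^-)\big].
\end{equation}
Define $\theta_i=\tfrac12\ln(m_i^+/m_i^-)>0$. Then $m_i^\pm=\pi_ie^{\pm\theta_i}/(2\sinh\theta_i)$. Taking $\varphi=m^2$ and $\varphi=\ln m$ gives
\begin{equation}\label{eq:series}
\frac VJ=\sum_i\pi_i(m_i^++m_i^-)=\sum_i\pi_i^2\coth\theta_i,\qquad \sum_i\theta_i\le\gamma .
\end{equation}
Since $\coth$ is decreasing, this proves Eq.~\eqref{eq:floor}. The function being minimized is strictly convex and diverges as any $\theta_i\to0$. Its unique minimizer therefore has $\pi_i^2/\sinh^2\theta_i$ independent of $i$, which is Eq.~\eqref{eq:kappa}.\\

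Eqs.~\eqref{eq:K1}, \eqref{eq:K2} and \eqref{eq:poisson} did not use the antisymmetry of $d$. For any integer count with mean $J>0$, we still have $m\ge0$ and $V/J=\sum_i\pi_i(2m_i^-+\pi_i)\ge\sum_i\pi_i^2$. Counting both directions of one edge gives Eq.~\eqref{eq:traffic}.

\subsection*{C. Constructing and Classifying the Optimal Networks}

\textbf{General Rings:}
Let edge $i$ join nodes $i$ and $i+1$ (mod $N$), and let $X$ count the net crossings of one edge. Choose affinities $a_i>0$ with $\sum_ia_i=2\gamma$, and set
\begin{equation}\label{eq:ringflux}
p_i^+=\frac{J}{1-e^{-a_i}},\qquad p_i^-=e^{-a_i}p_i^+ .
\end{equation}
These fluxes balance at every node. Dividing each by the population of its starting node gives rates with the prescribed $(\pi,J,\sigma)$.\\

Let $\delta_i$ be the forward increment on edge $i$. Put $m_i^+=p_i^+\delta_i/J$ and $m_{i+1}^-=p_i^-\delta_i/J$, so that $\delta_i=m_i^+-m_{i+1}^-$. Eq.~\eqref{eq:poisson} becomes
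\begin{equation}\label{eq:rec}
m_i^+-m_i^-=\rho_i,\qquad m_{i+1}^-=e^{-a_i}m_i^+,\qquad \frac{V(v)}{J}=\sum_i\rho_i(m_i^++m_i^-).
\end{equation}
The unique solution is $m_i^-=\sum_j\rho_je^{-A_{ji}}/(1-e^{-2\gamma})$. Here $A_{ji}$ is the total affinity going forward from $j$ to $i$, with $A_{ii}=2\gamma$. For $i\ne j$ we have $A_{ij}+A_{ji}=2\gamma$, and so
\begin{equation}\label{eq:ring}
\frac{V(v)}{J}=\sum_{i,j}\rho_i\rho_j\,\frac{\cosh(\gamma-A_{ij})}{\sinh\gamma}.
\end{equation}
This holds for weights of any sign. At $v=0$ it is a rewriting of Derrida's solution for a ring.\cite{derrida}\\

\textbf{Attaining the Floor:}
Take $\theta_i$ and $\kappa$ from Eq.~\eqref{eq:kappa}, and choose $a_i=\theta_i+\theta_{i+1}$. Then $m_i^\pm=\tfrac12\kappa e^{\pm\theta_i}$ solves Eq.~\eqref{eq:rec} with $\rho=\pi$. Hence $V/J=\sum_i\pi_i\kappa\cosh\theta_i=\Phi$. The traffics $J\coth(a_i/2)$ are those of Eq.~\eqref{eq:rule}. As $\gamma\to\infty$, the rates converge to those of a one-way ring, on which traffic and net count coincide and $V/J=\sum_i\pi_i^2$. Variances are continuous in the rates of an irreducible chain, so Eq.~\eqref{eq:traffic} is sharp.\\

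\textbf{Attaining All Larger Values:}
Take a second ring with the same populations, net flux $J/\ell$, total affinity $2\ell\gamma$, and $\ell$ counts per turn. It has the same $J$ and $\sigma$. Eq.~\eqref{eq:floor}, applied to its turns, gives $V\ge\ell J\sum_i\pi_i^2$. Now lay the two rings over the same nodes on separate edges, with fluxes scaled by $1-\eta$ and $\eta$. For $0\le\eta\le1$, $(\pi,J,\sigma)$ is constant and $V$ is continuous. Since $\ell$ is any positive integer, every $V\ge J\Phi$ occurs.\\

\textbf{No Other Optima:}
Suppose $V=J\Phi$. Then the $\theta_i$ in Eq.~\eqref{eq:series} sum to $\gamma$ and form the minimizer, so $m_i^\pm=\tfrac12\kappa e^{\pm\theta_i}$. Thus $m_i^+>\kappa/2>m_j^-$ for all $i,j$. No two sites share a height, because consecutive jumps at one height would give $m_i^+=m_j^-$.\\

Equality must also hold in Eq.~\eqref{eq:CS} at every level. So $J_e/K_e=J/K$ for each crossing copy. The left side is continuous across the span of the copy, while the right side jumps at every site. No edge can therefore pass over a site. Every edge joins consecutive sites, which makes the network a ring with one count per turn, possibly with parallel channels. Number the nodes by height. Evaluating $J_e/K_e=J/K$ at both ends of a channel gives $p_e^+/p_e^-=m_i^+/m_{i+1}^-=e^{\theta_i+\theta_{i+1}}$, as claimed. Conversely, splitting a step into channels with equal flux ratios changes none of $\pi,J,\sigma,V$.

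\subsection*{D. Deriving the Caliber Floor}

Write $q_i=\pi_i\lambda/J$. Let $D^+=q-1+e^{-y}$ and $D^-=q+1-e^y$, so that $2\vartheta=\ln(D^+/D^-)$. A value of $y$ is admissible when $D^->0$. Since $D^+-D^-=2\cosh y-2$, we have $\vartheta\ge0$, with equality only at $y=0$.\\

\textbf{The Bound:}
Let $\lambda=g(z)$ and use the heights $r_ie^{zn}$, with $r$ from Eq.~\eqref{eq:eig} at $v=0$. By Eq.~\eqref{eq:K2}, a site of node $i$ at height $s$ makes $K$ jump by $\lambda\pi_is$. Put
\begin{equation}
t=\ln s,\qquad m=\frac{K}{Js}>0,\qquad w=m+\epsilon .
\end{equation}
Both $m$ and $w$ have period $|z|$ in $t$ and jump by $q_i$ at node $i$. Between jumps, Eq.~\eqref{eq:K1} gives $dm/dt=dw/dt=-w$. Eq.~\eqref{eq:K3} reads $\int_{\rm period}dt/m\le2\gamma$. The periodic solution is
\begin{equation}
w=\frac{1}{1-e^{-|z|}}\sum_iq_ie^{-t_i},
\end{equation}
where $t_i$ is the distance back to the last jump of node $i$. So $w$ has the sign of $\lambda$ everywhere.\\

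If $\lambda=0$, then $w=0$. This forces $z<0$ and $m=1$, so $\gamma\ge|z|/2$. Since $\vartheta(y;0)=-y/2$, this is the claim $\gamma\ge\Gamma(z,0)$.\\

If $\lambda\ne0$, take coincident jumps one after another. They all have the same sign, so the intermediate values of $m$ and $w$ keep their signs. With $-$ and $+$ marking values before and after a jump, define
\begin{equation}
y_i=\epsilon\ln\frac{w_i^+}{w_i^-},\qquad y_i+2\theta_i=\epsilon\ln\frac{m_i^+}{m_i^-}.
\end{equation}
Between jumps, $d\ln|w|/dt=-1$ and $d\ln m/dt=-1-\epsilon/m$. Periodicity then gives
\begin{equation}
\sum_iy_i=z,\qquad 2\sum_i\theta_i=\int_{\rm period}\frac{dt}{m}\le2\gamma .
\end{equation}
Substituting $w_i^+-w_i^-=q_i$ into $D^\pm$ at $(y_i,q_i)$ gives
\begin{equation}
D_i^\pm=\frac{q_im_i^\pm}{w_i^\pm}\quad(\epsilon=1),\qquad D_i^\pm=\frac{q_im_i^\mp}{w_i^\mp}\quad(\epsilon=-1).
\end{equation}
In both cases $D_i^->0$ and $D_i^+/D_i^-=e^{2\theta_i}$. So the $y_i$ are admissible and $\theta_i=\vartheta(y_i;q_i)$. This proves $\gamma\ge\Gamma(z,g(z))$.\\

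\textbf{The Minimizer:}
Now take any $\lambda\ne0$ for which admissible $y_i$ exist. The admissible set is bounded, because each $y_i$ is bounded above and their sum is fixed. At its boundary some $D_i^-\to0$ while $D_i^+\to q_i^2/(1+q_i)>0$, so the sum diverges. A minimizer therefore exists. Direct differentiation gives
\begin{equation}\label{eq:dtheta}
2\,\frac{\partial\vartheta}{\partial y}=\frac{q^2}{D^+D^-}-1 .
\end{equation}
Both $D^\pm$ are positive and decreasing in $y$, so $\vartheta$ is strictly convex in $y$.\\

At the minimizer, the derivatives in Eq.~\eqref{eq:dtheta} are equal for all $i$. With $R_i^\pm=D_i^\pm/q_i$ and $\theta_i=\vartheta(y_i;q_i)$, this says that $R_i^\pm=Re^{\pm\theta_i}$ for one constant $R\neq0$. Moreover, every $y_i$ has the sign of $z$. For $\lambda<0$, admissibility forces all $y_i<0$. For $\lambda>0$, each $\vartheta$ has its minimum at $y=0$, so each $y_i$ has the sign of the common derivative. In particular, all $\theta_i>0$.\\

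\textbf{The Optimal Ring:}
Build the ring of Eq.~\eqref{eq:ringflux} with $a_i=\theta_i+\theta_{i+1}$. It has $\gamma=\Gamma(z,\lambda)$ and
\begin{equation}
p_i^+=\frac{JR_i^+}{R_i^+-R_{i+1}^-},\qquad p_i^-=\frac{JR_{i+1}^-}{R_i^+-R_{i+1}^-}.
\end{equation}
The numbers $1-R_i^-=(e^{y_i}-1)/q_i$ and $1-R_i^+=(1-e^{-y_i})/q_i$ all have the same sign. Define positive heights along the unrolled ring by
\begin{equation}
\frac{f_{i+1}}{f_i}=\frac{1-R_{i+1}^-}{1-R_i^+}.
\end{equation}
The product of these ratios over one turn is $e^{\sum_iy_i}=e^z$, so $f$ has the form $r_ie^{zn}$. Finally,
\begin{equation}
p_i^+\Big(\frac{f_{i+1}}{f_i}-1\Big)+p_{i-1}^-\Big(\frac{f_{i-1}}{f_i}-1\Big)
=\frac{JR_i^+}{1-R_i^+}-\frac{JR_i^-}{1-R_i^-}=Jq_i=\pi_i\lambda .
\end{equation}
This is Eq.~\eqref{eq:eig} with a positive eigenvector, so $g(z)=\lambda$. For $\lambda=0$ and $z<0$, any ring with $\gamma=|z|/2$ works, with $f_{i+1}/f_i=e^{-a_i}$.\\

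\textbf{Solving for $g_*$:}
The function $\Gamma(z,\lambda)$ is finite exactly for $\lambda>\lambda_\infty$, where $\lambda_\infty\ne0$ solves $\prod_i(1+q_i)=e^z$ with all factors positive. It decreases strictly there, because the admissible set grows with $\lambda$ and $\partial\vartheta/\partial q<0$ for $y\ne0$. The choice $y_i=z/N$ shows that $\Gamma\to0$ as $\lambda\to\infty$.\\

It is upper semicontinuous, being an infimum of continuous functions on open domains. For lower semicontinuity, follow a convergent subsequence of minimizers as $\lambda$ approaches a nonzero value. Either the limit is admissible or the sums diverge. The same argument gives $\Gamma\to\infty$ as $\lambda\downarrow\lambda_\infty$. At $\lambda=0$, use the identity $(1+q)e^yD^+-D^-=q^2e^y$. It gives $2\Gamma\ge-z-\sum_i\ln(1+q_i)$, which tends to $2\Gamma(z,0)$ for $z<0$. So $\Gamma$ falls continuously from $\infty$ to $0$. The root $g_*(z)$ exists and is unique, the two forms of Eq.~\eqref{eq:finite} are equivalent, and the ring above attains $g_*(z)$.

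\subsection*{E. Deriving the Mixed Floor}

\textbf{The Bound:}
Define a \textit{configuration} to be a cyclically ordered partition of the nodes into blocks, together with numbers $m_b^\pm>0$ such that $m_b^+-m_b^-=Q_b$ and every gap $m_b^+-m_{b+1}^-$ is positive. Here $Q_b$ may have either sign. The gaps sum to one. Define
\begin{equation}
E=\sum_b\big[(m_b^+)^2-(m_{b+1}^-)^2\big],\qquad T=\frac12\sum_b\ln\frac{m_b^+}{m_{b+1}^-}.
\end{equation}
All terms in both sums are positive. In Method B, group the nodes that share a height. By Eq.~\eqref{eq:two}, this gives a configuration with $E=V(v)/J$ and $T\le\gamma$.\\

Among configurations with $T\le\gamma$, the minimum of $E$ is attained. Take a minimizing sequence with a fixed ordered partition. The $m_b^\pm$ are bounded, since $E\ge2\min m_b^\pm$ and they differ by at most $1+\sum_i|\rho_i|$. Pass to a convergent subsequence and merge blocks across the gaps that close. At least one gap stays open. Both ends of each open gap stay positive, because $m_{b+1}^-\ge e^{-2\gamma}m_b^+$. The result is a configuration with the limiting $E$ and with $T\le\gamma$.\\

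Choose a minimizer with the fewest blocks. No block has $Q_b=0$. Otherwise we could merge it into a neighbor and join its two gaps without changing $E$ or $T$. Then $\theta_b=\tfrac12\ln(m_b^+/m_b^-)$ has the sign of $Q_b$, and
\begin{equation}
m_b^\pm=\frac{Q_be^{\pm\theta_b}}{2\sinh\theta_b},\qquad E=\sum_bQ_b^2\coth\theta_b,\qquad T=\sum_b\theta_b .
\end{equation}
Small changes of the $\theta_b$ again give configurations. A single block has $Q=1>0$. With several blocks, stationarity at fixed $T$ gives $Q_b/\sinh\theta_b=\kappa$ for one $\kappa>0$. Positive gaps then mean $\theta_b+\theta_{b+1}>0$.\\

Suppose that some $\theta_b<0$, so that $\theta_{b+1}>|\theta_b|$. Change $\theta_b$ and $\theta_{b+1}$ by opposite amounts. The second derivative of $E$ along this change is
\begin{equation}
2\kappa^2\big(\coth\theta_{b+1}-\coth|\theta_b|\big)<0,
\end{equation}
which contradicts minimality. So all $Q_b>0$, and $E\ge\Phi(Q,T)\ge\Phi(Q,\gamma)$. This is the lower bound in Eq.~\eqref{eq:mixed}.\\

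\textbf{Sharpness:}
Given a partition with positive weights, put the nodes on a ring so that each block is consecutive. Keep the total affinity at $2\gamma$. Let the affinities inside blocks tend to zero, and let those between blocks tend to $\theta_b+\theta_{b+1}$, with $\theta$ the minimizer for $\Phi(Q,\gamma)$. Eq.~\eqref{eq:ring} tends to its value for the optimal ring with weights $Q$, which is $\Phi(Q,\gamma)$ by Method C. For a single block, the limit is $\coth\gamma$, as required. If all $\rho_i>0$, the argument for Eq.~\eqref{eq:series} applies with $\rho$ in place of $\pi$. The partition into single nodes is then optimal.

\subsection*{F. Comparisons and Hidden States}

\textbf{Earlier Bounds:}
The Cauchy-Schwarz inequality and the concavity of $\tanh$ give
\begin{equation}
\sum_i\pi_i^2\coth\theta_i\ge\frac{1}{\sum_i\tanh\theta_i}\ge\frac{1}{N\tanh(\gamma/N)} .
\end{equation}
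Equality needs $\pi_i\propto\tanh\theta_i$ and equal $\theta_i$, hence uniform $\pi$. With $\tanh x<x$, this proves Eq.~\eqref{eq:chain}.\\

When all populations are held fixed, $\rho$ ranges over all real vectors that sum to one. A partition into $B\le N$ blocks has $\Phi\ge B^{-1}\coth(\gamma/B)\ge N^{-1}\coth(\gamma/N)$, and uniform $\rho$ attains the last value. By Eq.~\eqref{eq:mixed}, that value is the floor of the susceptibility at fixed $\pi$, divided by $J$.\\

\textbf{The Cost of Equal Traffic:}
Let $B$ consecutive nodes of a ring share the population $1-\eta$ equally, and let the other nodes share $\eta$. Equal traffic means $a_i=2\gamma/N$. As $N\to\infty$ and $\eta\to0$, Eq.~\eqref{eq:ring} gives $V/J\to\coth\gamma$. Spacing the same $B$ nodes by affinities $2\gamma/B$ instead gives $V/J\to B^{-1}\coth(\gamma/B)$. At $\gamma=B$, the ratio exceeds $B\tanh1$, which is unbounded.\\

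\textbf{Hidden States:}
In Eq.~\eqref{eq:floor}, put $\theta_0=\sum_{i\notin S}\theta_i$. Then $\coth\theta>1/\theta$ and the Cauchy-Schwarz inequality give $\sum_{i\notin S}\pi_i^2\coth\theta_i\ge\pi_H^2/\theta_0$. This proves Eq.~\eqref{eq:hidden}. For sharpness, divide $\pi_H$ and $\theta_0$ equally among $B$ hidden states. Their contribution $(\pi_H^2/B)\coth(\theta_0/B)$ tends to $\pi_H^2/\theta_0$ as $B\to\infty$. The optimal rings of Method C therefore approach the bound.

\end{document}
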